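\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bU}{{\mathbf{U}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\PGU}{{\operatorname{PGU}}}
\newcommand{\SL}{{\operatorname{SL}}}
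\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\Spin}{{\operatorname{Spin}}}
\newcommand{\PSp}{{\operatorname{S}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\OO}{{\operatorname{O}}}
\newcommand{\tw}[1]{{}^#1\!}
\let\eps=\epsilon
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Simple endotrivial modules and degree polynomials]
      {Simple endotrivial modules\\ and degree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lassueur and Malle showed that a finite quasi-simple group with a faithful
simple endotrivial module in characteristic~$\ell$ has $\ell$-rank at most~2.
We give a shorter proof, in which one argument covers the groups of Lie type
for all odd non-defining primes. The degree polynomial of the lifted character
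is constant modulo the square of a cyclotomic polynomial, and the position of
its zeros then forces it to be constant. As in the original proof, the prime~2
and the sporadic groups are taken from earlier work of Lassueur, Malle and
Schulte.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $k$ be a field whose characteristic $\ell$ divides the order of a finite
group $G$. One calls a $kG$-module $V$ \emph{endotrivial} when $\End_k(V)$ is
the direct sum of the trivial module and a projective module. Work of Robinson
\cite{Ro} largely reduces the study of simple endotrivial modules to
quasi-simple groups. For these, Lassueur, Malle and Schulte
\cite[Conj.~1.1]{LMS} predicted the following bound, which was established by
Lassueur and Malle \cite[Thm.~1.1]{LM}. Here the $\ell$-rank of a group is the
largest rank of an elementary abelian $\ell$-subgroup.

\begin{thm}   \label{thm:main}
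 If a finite quasi-simple group possesses a faithful simple endotrivial module
 over a field of characteristic~$\ell$, then its $\ell$-rank is at most~2.
\end{thm}

The existing proof is spread over three papers. The prime~2, defining
characteristic, and the alternating, sporadic and exceptional groups are
treated in \cite{LMS}. The linear and unitary groups are treated in \cite{LM},
and the symplectic and orthogonal groups by L\"ubeck and Malle \cite{LuM}. In
non-defining characteristic these authors work type by type. They construct
$\ell$-singular regular elements in selected tori and look for zeros of
characters on them, using Murnaghan--Nakayama rules for partitions and symbols.
The characters that survive are excluded by means of Hecke algebra
decomposition numbers, unipotent supports and generic character tables. Their
analysis also yields classification results in rank~2, which we do not address.

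Our proof replaces all of this by the following statement. We write $\Phi_d$
for the $d$th cyclotomic polynomial.

\begin{thm}   \label{thm:const}
 Let $\bG$ be a simple algebraic group of simply connected type, $F$ the
 Frobenius map of an $\FF_q$-structure on $\bG$, and $G=\bG^F$. Let $\ell$ be
 an odd prime not dividing $q$, let $d$ be the order of $q$ modulo $\ell$, and
 assume that $\Phi_d^3$ divides the order polynomial of $G$. Suppose that
 $\chi\in\Irr(G)$ and $0\ne c\in\ZZ$ satisfy
 $$\chi(xu)=c$$
 for all non-central $\ell$-elements $x\in G$ and all unipotent $u\in C_G(x)$.
 Then $\chi=1_G$.
\end{thm}

The idea is as follows. The Lusztig restriction of $\chi$ to any maximal torus
containing a non-central $\ell$-element turns out to have degree $c$. The other
maximal tori contribute multiples of $\Phi_d^2$ to the degree polynomial
$D_\chi$ of $\chi$. So the derivative of $D_\chi$ vanishes at a point of the
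unit circle at which $D_\chi$ does not. But all zeros of $D_\chi$ lie in the
closed unit disc, so $D_\chi$ is constant by the argument of the Gauss--Lucas
theorem.

We use the classification of finite simple groups and standard facts on groups
of Lie type, which are stated where they are needed. Of the earlier results on
simple endotrivial modules we use just two, both of which are also inputs to
the proof in \cite{LM}:
\begin{equation}   \label{eq:LMS}
 \text{Theorem~\ref{thm:main} holds if $\ell=2$, and if $G/Z(G)$ is sporadic}
\end{equation}
(see \cite[Thm.~1.2(a),(c)]{LMS}). All other cases are proved here, without
character tables or decomposition matrices.

Several ideas come from earlier work. The passage to ordinary characters is
that of \cite{LMS}, based on Alperin's lifting argument \cite{Al}. The
character formula for Lusztig restriction is applied to regular elements in
\cite[Prop.~3.1]{LuM}; we apply it to $\ell$-elements instead. The closest
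precursor of our last step is in \cite[\S3.2]{LM}, where two families of
unipotent characters of $\SL_n(q)$ are excluded by computing their degrees
modulo $\Phi_d^2$. Characters with root of unity values, or with a constant
value, on $\ell$-singular elements were studied by Navarro and Robinson
\cite{NR} and by Pellegrini and Zalesski \cite{PZ} respectively.
\smallskip

Section~\ref{sec:pre} contains two general lemmas on the traces of an
endotrivial module. In Section~\ref{sec:Lie} we prove Theorem~\ref{thm:const}
and apply it to endotrivial modules. Section~\ref{sec:rest} deals with
alternating groups, defining characteristic and five exceptional covering
groups, and concludes the proof of Theorem~\ref{thm:main}.

\section{Characters of simple endotrivial modules} \label{sec:pre}

In this section $G$ is a finite perfect group, $\ell$ is an odd prime dividing
$|G|$, and $V$ is a simple endotrivial $kG$-module with representation $\rho$.
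Over the algebraic closure of $k$, the module $V$ becomes a direct sum of Galois
conjugate simple modules. An endotrivial module has exactly one non-projective
indecomposable summand, so $V$ is absolutely simple. We may therefore assume
from now on that $k$ is algebraically closed.

As $(\dim V)^2\equiv1\pmod{|G|_\ell}$ and $\ell$ is odd, there is a sign
$\eps=\pm1$ with
\begin{equation}   \label{eq:deg}
 \dim V\equiv\eps\pmod{|G|_\ell}.
\end{equation}
In particular $\End_k(V)=k\oplus\fsl(V)$, and the module $\fsl(V)$ of
endomorphisms of trace zero is projective. Define a class function
$\la:G\to k$ by
$$\la(g):=\frac{\tr\,\rho(g)}{\dim V}.$$
The first lemma is a form of Dade's slash construction \cite{Da}.

\begin{lem}   \label{lem:hom}
 For every $\ell$-element $x\ne1$, the restriction of $\la$ to $C_G(x)$ is a
 homomorphism into $k^\times$.
\end{lem}

\begin{proof}
Let $g,h\in C_G(x)$. Then $f:=\rho(g)-\la(g)\operatorname{id}$ is a fixed point
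of $x$ in the free $k\langle x\rangle$-module $\fsl(V)$. So
$f=\sum_{y\in\langle x\rangle}\rho(y)f_0\rho(y)^{-1}$ for some $f_0$. Since $h$
commutes with $x$, we get
$\tr(f\rho(h))=|\langle x\rangle|\,\tr(f_0\rho(h))=0$. This says that
$\la(gh)=\la(g)\la(h)$. Clearly $\la(1)=1$.
\end{proof}

Thus $\la$ is trivial on the $\ell$-elements and on the perfect subgroups of
$C_G(x)$. The next lemma sharpens \cite[Thm.~1.3 and Cor.~2.3]{LMS} by keeping
track of the sign.

\begin{lem}   \label{lem:lift}
 The module $V$ lifts to characteristic~0, and the character $\chi\in\Irr(G)$
 of a suitable lift satisfies $\chi(g)=\eps$ for all $\ell$-singular $g\in G$
 with $\la(g)=1$.
\end{lem}

\begin{proof}
Let $\cO$ be the ring of Witt vectors of $k$ and $n=\dim V$. As $G$ is perfect,
$\rho(G)\le\SL_n(k)$. The obstruction to lifting a homomorphism
$G\to\SL_n(\cO/\ell^m\cO)$ over $\rho$ to $\SL_n(\cO/\ell^{m+1}\cO)$ lies in
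$H^2(G,\fsl(V))=0$. So $\rho$ lifts to $\SL_n(\cO)$; this is Alperin's argument
\cite{Al}. The character $\chi$ of the lift is irreducible since $V$ is simple.

The endomorphisms of trace zero of the lift form a projective lattice with
character $\chi\bar\chi-1$. Hence $\chi(g)\overline{\chi(g)}=1$ for
$\ell$-singular $g$. Being an integer of a cyclotomic field, $\chi(g)$ is then
a root of unity. It lies in $\cO$, and as $\ell$ is odd and unramified in $\cO$,
a root of unity in $\cO$ is determined by its image in $k$. The image of
$\chi(g)$ is $\la(g)\dim V=\eps\la(g)$.
\end{proof}

\section{Groups of Lie type in non-defining characteristic} \label{sec:Lie}

Throughout this section $\bG,F,G,\ell,d$ are as in Theorem~\ref{thm:const}, and
$p$ is the prime dividing $q$. So $\Phi_d$ has multiplicity $a\ge3$ in the
order polynomial $|\GG|\in\ZZ[X]$ of $G$. It follows that $\bG$ has rank at
least~3, that $G$ is not of type $\tw3D_4$, and that $G$ is quasi-simple.
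Centralizers of semisimple elements in $\bG$ are connected. We refer to
\cite{MT} for the structure theory.

\subsection{Maximal tori}

If $\Phi_d^b$ divides the order polynomial of an $F$-stable torus $\bT$, then
$\bT^F$ contains an elementary abelian group of order $\ell^b$. Some $F$-stable
maximal torus $\bT_0$ of $\bG$ has this property with $b=a$ (see
\cite[\S25]{MT}). We fix $\bT_0$ and an elementary abelian subgroup
$E\le\bT_0^F$ of order $\ell^a$.

Let $Z$ be the Sylow $\ell$-subgroup of $Z(G)$. It is cyclic, and is
non-trivial in only two situations. Either $G$ is a linear or unitary group of
degree $n$ with $\ell\mid n$ and $a=n-1$, in which case $n\ge5$; or $\bG$ has
type $E_6$, $\ell=3$ and $a=6$. So we always have
\begin{equation}   \label{eq:E}
 |E:E\cap Z|\ge\ell^3.
\end{equation}

Let $\bT_0^*$ be a torus dual to $\bT_0$ in the dual group $\bG^*$, so that
$\Irr(\bT_0^F)\cong\bT_0^{*F}$. Let $A^*\le\bT_0^{*F}$ correspond to the group
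of characters of $\ell$-power order that are trivial on $Z$. Then
$|A^*|\ge|E:E\cap Z|$.

\begin{lem}   \label{lem:nonconj}
 The non-identity elements of $A^*$ are not all conjugate in $\bG^*$.
\end{lem}

\begin{proof}
Assume that they are. View the roots of $\bG^*$ with respect to $\bT_0^*$ as
complex characters of $A^*$, via an embedding
$\overline\FF_p^\times\to\CC^\times$. Conjugate elements of $\bT_0^*$ are
conjugate under the Weyl group, so the sum of these characters is constant on
$A^*\setminus\{1\}$. Hence all non-trivial characters of $A^*$ occur in this
sum with the same multiplicity. That multiplicity is positive, because $\bG^*$
is adjoint. Thus \emph{every non-trivial character of $A^*$ is the restriction
of a root}. In particular $|A^*|\le r+1$, where $r$ is the number of roots.

Let $\bG$ be of exceptional type, so $r\le240$. If $\ell\ge7$ then
$|A^*|\ge343$. If $\ell=5$ then $d\mid4$, so $a\ge4$ by the order formulas, and
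$|A^*|\ge625$. If $\ell=3$ then $d\le2$. In this case $|A^*|\ge3^7$ in types
$E_7,E_8$, while $|A^*|\ge81$ and $r\le72$ in types $F_4,E_6$. Each of these is
a contradiction.

If $G$ is linear of degree $n$ with $\ell\mid q-1$, or unitary of degree $n$
with $\ell\mid q+1$, then $n=a+1\ge4$ and
$|A^*|\ge3^{\max(3,n-2)}>n(n-1)+1=r+1$.

In the remaining classical cases $Z=1$, and $A^*$ is the Sylow $\ell$-subgroup
of $\bT_0^{*F}$. The torus $\bT_0^*$ is labelled by a permutation, or signed
permutation, of the standard diagonal coordinates. The group $A^*$ is a direct
product of cyclic groups, one for each cycle, supported on the coordinates in
that cycle. At least $a\ge3$ of these factors are non-trivial. A root involves
at most two coordinates. So a character of $A^*$ that is non-trivial on three
of the factors is not the restriction of a root, again a contradiction.
\end{proof}

\subsection{Lusztig restriction and degree polynomials}

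Let $\chi\in\Irr(G)$. For an $F$-stable maximal torus $\bT$ of $\bG$, with
$T=\bT^F$, we write
$$\chi_T:=\sum_{\theta\in\Irr(T)}\langle\chi,R_\bT^\bG(\theta)\rangle\,\theta$$
for the Lusztig restriction of $\chi$. We need three standard facts.

\begin{enumerate}[\rm(A)]
\item (\cite[Prop.~12.2]{DM}.) For $t\in T$ we have
 $$\chi_T(t)=\frac{|T|}{|C_G(t)|}\sum_u Q_\bT^{C_\bG(t)}(u)\,\chi(tu),$$
 where $u$ runs over the unipotent elements of $C_G(t)$ and $Q$ denotes the
 Green function. Moreover $(1_G)_T=1_T$.
\item (\cite[Chap.~13]{DM}.) There is a semisimple element $s\in\bG^*$ such
 that, for all $\bT$, every irreducible constituent of $\chi_T$ corresponds
 under duality to a $\bG^*$-conjugate of $s$.
\item (\cite[Def.~2.3.25 and Rem.~2.3.27]{GM}; see also \cite[\S3]{Ge}.) Let
 $W$ be the Weyl group and $N$ the number of positive roots. For $w\in W$ let
 $\bT_w$ be a maximal torus of type $w$, with order polynomial $|\TT_w|$. Put
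 $$R_w:=(-1)^{l(w)}X^{-N}\frac{|\GG|}{|\TT_w|}\in\ZZ[X],\qquad
   D_\chi:=\frac1{|W|}\sum_{w\in W}\chi_{T_w}(1)\,R_w .$$
 Then $D_\chi(q)=\chi(1)$, $D_{1_G}=1$, and $D_\chi$ divides $|\GG|$ in
 $\QQ[X]$. In particular every zero of $D_\chi$ is $0$ or a root of unity.
\end{enumerate}
The divisibility in (C) is part of Lusztig's determination of the character
degrees.

\begin{proof}[Proof of Theorem~\ref{thm:const}]
For $z\in Z$ and a non-central $\ell$-element $x$ we have
$\chi(xz)=\chi(x)\ne0$, so $Z$ lies in the kernel of $\chi$. By (A), each
$\chi_T$ is then constant on cosets of $Z$.

Let $\bT$ be an $F$-stable maximal torus, $T_\ell$ the Sylow $\ell$-subgroup of
$T$, and assume that $A:=T_\ell/Z\ne1$. We claim that
\begin{equation}   \label{eq:torus}
 \chi_T(1)=c.
\end{equation}
Let $t\in T_\ell\setminus Z$. Comparing the formula in (A) for $\chi$ with the
one for $1_G$ gives $\chi_T(t)=c$. So the generalised character of $A$ defined
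by $\chi_T$ equals
$$c\cdot1_A+m\cdot\reg_A$$
for some $m\in\ZZ$, where $\reg_A$ is the regular character. Let $s_\ell$ be
the $\ell$-part of the element $s$ in (B).

Suppose that $s_\ell\ne1$. Then no constituent of $\chi_T$ is trivial on
$T_\ell$, so $m=-c\ne0$. Thus each non-trivial character of $A$ comes from a
constituent of $\chi_T$, and so corresponds to a conjugate of $s_\ell$. For
$\bT=\bT_0$ this contradicts Lemma~\ref{lem:nonconj}. Hence $s_\ell=1$. Now
every constituent of $\chi_T$ is trivial on $T_\ell$, so $m=0$ and
\eqref{eq:torus} follows.

By (C), applied to $\chi$ and to $1_G$, we have
$$D_\chi-c=\frac1{|W|}\sum_{w\in W}\big(\chi_{T_w}(1)-c\big)R_w.$$
If $\Phi_d^2$ divides $|\TT_w|$, then the Sylow $\ell$-subgroup of $T_w$ is
non-cyclic and so differs from $Z$. In that case the term for $w$ vanishes by
\eqref{eq:torus}. Otherwise $\Phi_d^{a-1}$ divides $R_w$. As $a\ge3$, we
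conclude that
$$D_\chi\equiv c\pmod{\Phi_d^2}.$$
So a primitive $d$th root of unity $\zeta$ satisfies $D_\chi(\zeta)=c\ne0$ and
$D_\chi'(\zeta)=0$. Let $z_1,\ldots,z_e$ be the zeros of $D_\chi$, counted with
multiplicity. By (C) we have $|z_i|\le1$. Since
$\operatorname{Re}\frac1{1-z}\ge\frac12$ for $|z|\le1$, $z\ne1$, we obtain
$$0=\operatorname{Re}\frac{\zeta D_\chi'(\zeta)}{D_\chi(\zeta)}
   =\sum_{i=1}^e\operatorname{Re}\frac1{1-z_i/\zeta}\ge\frac e2.$$
Thus $D_\chi$ is constant and $\chi(1)=c$. Then the kernel of $\chi$ contains a
non-central element of the quasi-simple group $G$, whence $\chi=1_G$.
\end{proof}

\subsection{Unipotent elements}

To apply Theorem~\ref{thm:const} we must show that $\la$ is trivial on the
relevant unipotent elements. This is immediate for $q\ge4$; the proof below is
concerned almost entirely with $q=2,3$.

\begin{prop}   \label{prop:unip}
 Let $\la:G\to k$ be a class function which restricts to a homomorphism
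 $C_G(t)\to k^\times$ for every non-central $\ell$-element $t$. Then $\la(u)=1$
 for all such $t$ and all unipotent $u\in C_G(t)$.
\end{prop}

\begin{proof}
Let $\bC=C_\bG(t)$. The unipotent elements of $\bC^F$ generate a central
product of groups $K$ of Lie type, one for each $F$-orbit of simple factors of
$[\bC,\bC]$. We show that $\la$ is trivial on each $K$. The root system of
$\bG$ contains no subsystem $G_2$. So by \cite[Thm.~24.17]{MT}, $K$ is perfect
unless the orbit consists of a single factor $\bK$ and $K$ has one of the types
$$A_1(2),\quad A_1(3),\quad \tw2A_2(2),\quad B_2(2).$$
Since $\Spin_{2n+1}(2)\cong\Sp_{2n}(2)$, we may assume that $\bG$ is not of
type $B_n$ if $q=2$.

a) Let $K$ be of type $\tw2A_2(2)$ or $A_1(3)$, but exclude for now the case of
$A_1(3)$ belonging to a long root in type $C_n$. Let $\bT$ be an $F$-stable
maximal torus of $\bC$, let $\bM=\bK\bT\le\bC$, and let $\Psi$ be the root
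system of $\bK$. All roots of $\bG$ in the span of $\Psi$ lie in $\Psi$, so a
base of $\Psi$ extends to a base of the root system of $\bG$. Choose a simple
root $\gamma\notin\Psi$ joined to a simple root $\beta\in\Psi$; it is joined to
no other simple root of $\Psi$. We have
$\langle\beta,\gamma^\vee\rangle\in\{-1,-2\}$, and for $\Psi=A_1$ we can choose
$\gamma$ so that the value is $-1$.

The coroots of $\Psi$ span a sublattice of prime index in $\Hom(\ZZ\Psi,\ZZ)$,
namely 2 for $A_1$ and 3 for $A_2$, and the image of $\gamma^\vee$ is not in
this sublattice. So $\ZZ\Psi$ is a direct summand of the character group of
$\bT$, and $Z(\bM)$ is connected. By the Lang--Steinberg theorem, $\bM^F$ then
maps onto $\PGU_3(2)$ or $\PGL_2(3)$ respectively. These groups permute the
non-trivial linear characters of $K$ without fixed points. As $\la|_K$ is
$\bM^F$-invariant, it is trivial.

b) In all other cases $K$ is generated by groups $\bU^F$, where $\bU$ is an
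$F$-stable root subgroup of $\bG$ and either the root is long or $p=2$. (In
simply laced types all roots count as long.) Such a $\bU$ is conjugate to the
root subgroup of the highest root of its length, which is normalised by a Borel
subgroup. So $N_\bG(\bU)$ is parabolic, hence connected, and the $F$-stable
root subgroups of this length are all $G$-conjugate. It therefore suffices to
find one of them with $\la(\bU^F)=1$.

Let $\Sigma$ be the root system of $\bG$ with respect to $\bT_0$, let
$\alpha\in\Sigma$ have the length in question, and let $\alpha'$ be its image
under the permutation of $\Sigma$ induced by $F$. If $\alpha$ is a long root in
type $C_n$, put $\Sigma_1=\Sigma$. Otherwise let $\Sigma_1$ consist of the roots
of the same length as $\alpha$. In both cases $\Sigma_1$ is an irreducible root
system of rank at least~3.

There is a root $\beta\in\Sigma_1\setminus\{\pm\alpha\}$ orthogonal to neither
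$\alpha$ nor $\alpha'$. This is clear if $\alpha'=\pm\alpha$. Otherwise take a
shortest chain $\alpha=\gamma_0,\ldots,\gamma_m=\alpha'$ in $\Sigma_1$ in which
consecutive roots are not orthogonal. If $m\ge3$, replacing $\gamma_1,\gamma_2$
by $s_{\gamma_1}(\gamma_2)$ would shorten it. So $m\le2$, and $\beta=\gamma_1$
will do.

By \eqref{eq:E} there is a non-central $x\in E$ with $\alpha(x)=\beta(x)=1$.
The root system of $C_\bG(x)$ is $F$-stable, so it contains $\alpha,\beta$ and
$\alpha'$, and these lie in the same irreducible component. The corresponding
simple factor of $C_\bG(x)$ is thus $F$-stable of rank at least~2. Its rational
unipotent elements generate a group $L\le C_G(x)$, which contains a subgroup
$\bU^F$ of the required kind.

If $L$ is perfect, we are done. If $L$ has type $\tw2A_2(2)$, then $\bU^F$ is
the derived subgroup of a quaternion subgroup of $L$, and again $\la(\bU^F)=1$.
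Finally let $L\cong\Sp_4(2)\cong\fS_6$. Then $\alpha,\beta$ do not span a system
of type $A_2$, so they have different lengths, and $\alpha$ is a long root in
type $C_n$. In particular the case of short roots is already settled. The long
and the short root elements of $L$ are both odd permutations in $\fS_6$. So
$\la$ has the same value on both, and this value is~1.
\end{proof}

\begin{cor}   \label{cor:Lie}
 No central factor group of $G$ has a non-trivial simple endotrivial module in
 characteristic~$\ell$.
\end{cor}

\begin{proof}
Given a simple endotrivial module, inflate the functions $\la$ and $\chi$ of
Section~\ref{sec:pre} to $G$. Let $x\in G$ be a non-central $\ell$-element and
$u\in C_G(x)$ unipotent. By Lemma~\ref{lem:hom} and
Proposition~\ref{prop:unip} we have $\la(xu)=\la(x)\la(u)=1$. So
$\chi(xu)=\eps$ by Lemma~\ref{lem:lift}, and $\chi=1_G$ by
Theorem~\ref{thm:const}.
\end{proof}

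\section{The remaining quasi-simple groups} \label{sec:rest}

Now let $\ell$ be odd, let $G$ be quasi-simple of $\ell$-rank at least~3, and
suppose that $V$ is a faithful simple endotrivial $kG$-module. We keep the
notation $\rho,\eps,\la,\chi$ of Section~\ref{sec:pre} and set $S=G/Z(G)$. An
element $z\in Z(G)$ acts on $V$ as the scalar $\la(z)$. So $Z(G)$ is cyclic of
order prime to $\ell$, and $S$ has the same $\ell$-rank as $G$.

If $S$ is of Lie type in characteristic $p$, then $G$ is a central factor group
of the corresponding group of simply connected type, unless $p$ divides
$|Z(G)|$ and $S$ is one of the finitely many groups with an exceptional Schur
multiplier \cite[\S6.1]{GLS}.

The next two propositions were first obtained in \cite{LMS}. We include short
proofs.

\subsection{Alternating groups}

\begin{prop}   \label{prop:alt}
 The group $S$ is not an alternating group.
\end{prop}

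\begin{proof}
Let $S=\fA_n$, so $n\ge3\ell\ge9$. Let $x\in G$ be an element of order $\ell$
above an $\ell$-cycle, and let $H\le C_G(x)$ be the preimage of the group
$\fA_{n-\ell}$ on the remaining points. Then $H$ is $\fA_{n-\ell}$ or its
non-split double cover, so it is perfect and $\la(H)=1$. As $Z(G)\le H$, we get
$G=\fA_n$. By Lemma~\ref{lem:lift}, $\chi(xy)=\eps$ for all $y\in H$.

In particular $\sum_{y\in H}\chi(xy)\ne0$, so $\chi|_H$ contains $1_H$. Let
$\chi^\mu\in\Irr(\fS_n)$ lie above $\chi$. After possibly conjugating the
partition $\mu$, the restriction of $\chi^\mu$ to $\fS_{n-\ell}$ contains the
trivial character. By the branching rule, $\mu=(n-j,\nu)$ with
$\nu\vdash j\le\ell$. Thus $\mu$ is not self-conjugate, and
$\chi=\chi^\mu|_G$.

Since $\mu_1-\mu_2\ge n-2j\ge\ell$, one $\ell$-hook of $\mu$ lies at the end of
its first row. The only other possible $\ell$-hook is the whole of $\nu$, and
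removing it leaves $(n-\ell)$. The Murnaghan--Nakayama rule now shows that
$\chi^{(n-\ell-j,\nu)}$ is constant on $H$, hence linear. As $n-\ell-j>1$, it
is the trivial character. So $j=0$ and $\chi=1_G$, a contradiction.
\end{proof}

\subsection{Defining characteristic}

\begin{prop}   \label{prop:def}
 The group $S$ is not of Lie type in characteristic~$\ell$.
\end{prop}

\begin{proof}
Otherwise $G$ is a central factor group of a group of simply connected type. A
Sylow $\ell$-subgroup $U$ then has a one-dimensional fixed space on every simple
$kG$-module \cite[\S2.8]{GLS}. So $V|_U$ embeds into $kU$. By \eqref{eq:deg}
this forces $\dim V=|U|-1$, so $V|_U$ is isomorphic to the radical $J$ of $kU$.
The same fact applied to $V^*$ gives $\dim J/J^2=1$. But $\dim J/J^2$ is the
minimal number of generators of $U$, so $U$ is cyclic, a contradiction.
\end{proof}

\subsection{Exceptional covering groups}

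\begin{prop}   \label{prop:exc}
 If $\ell=3$ and $|Z(G)|=2$, then $S$ is none of $\Sp_6(2)$, $\OO_8^+(2)$,
 $\PSU_6(2)$, $F_4(2)$ and $\tw2E_6(2)$.
\end{prop}

\begin{proof}
In the three classical groups, some element of order~3 is centralised by the
subgroup $C$ in the table below, as one sees on the natural module. Let $x$ be
its preimage of order~3 in $G$. Since $\chi(x)=\pm1$ and
$|G:C_G(x)|\chi(x)/\chi(1)$ is an algebraic integer, $\chi(1)$ divides
$|G:C_G(x)|$. Hence it divides the $3'$-part $b$ of $|S:C|$. The last column
lists the residues modulo $|S|_3$ of all divisors of $b$ that are at least
$|S|_3-1$.
$$\begin{array}{|c|c|c|c|l|}
\hline
 S& C& |S|_3& b& \text{residues}\\
\hline
 \Sp_6(2)& \Sp_4(2)& 81& 2^5\cdot7& 31,62\\
 \OO_8^+(2)& \PSU_4(2)& 243& 2^6\cdot5\cdot7& 37,53,74,77,148,205\\
 \PSU_6(2)& \PSU_4(2)& 729& 2^9\cdot7\cdot11& 29,58,167,277,334,379,\\
 & & & & 503,529,554,629,668,679\\
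\hline
\end{array}$$
None of the residues is $\pm1$, so \eqref{eq:deg} forces $\chi(1)=1$, a
contradiction.

For the other two groups we follow Steinberg's method of splitting a central
extension by lifting root elements. Here $S$ has a relative root system of type
$F_4$, with root subgroups $X_\alpha$. Let $\Pi$ be the set of roots in a plane
spanned by two roots, and $S_\Pi=\langle X_\alpha\mid\alpha\in\Pi\rangle$. In
the usual coordinates, the plane is conjugate to one of
$$\langle e_1-e_2,e_2-e_3\rangle,\quad \langle e_4,e_1+e_2+e_3\rangle,\quad
  \langle e_1,e_2\rangle,\quad \langle e_1-e_2,e_3\rangle.$$
These are orthogonal to the roots $\gamma=e_4$, $e_1-e_2$, $e_3-e_4$ and
$e_1+e_2$ respectively. In each case $\gamma$ is long or all roots in $\Pi$ are
long. So by the commutator relations,
$\langle X_\gamma,X_{-\gamma}\rangle$ centralises $S_\Pi$. This group contains
an element of order~3. Hence, by Lemma~\ref{lem:hom},
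$g\mapsto\la(g)^{-1}\rho(g)$ is a homomorphism on the preimage of $S_\Pi$ in
$G$. It is trivial on $Z(G)$.

The Sylow 2-subgroup $U=\langle X_\alpha\mid\alpha>0\rangle$ of $S$ is defined
by the multiplication tables of the $X_\alpha$ and the commutator relations.
Each of these relations lives in one of the groups $S_\Pi$. So there is a
homomorphism $\sigma:U\to\GL(V)$ with $\sigma(\bar g)=\la(g)^{-1}\rho(g)$
whenever the image $\bar g$ of $g\in G$ lies in a positive root subgroup. Let
$P$ be the preimage of $U$ in $G$. Then $g\mapsto\rho(g)\sigma(\bar g)^{-1}$ is
a homomorphism from $P$ to the scalars which is non-trivial on $Z(G)$. But $P$
is a Sylow 2-subgroup of the perfect group $G$, so $Z(G)\le[P,P]$ by transfer.
This is a contradiction.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a counterexample and $S=G/Z(G)$. By \eqref{eq:LMS}, $\ell$ is odd and
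$S$ is not sporadic. By Propositions~\ref{prop:alt} and~\ref{prop:def} and the
classification of finite simple groups, $S$ is of Lie type in some
characteristic $p\ne\ell$.

By \cite[Thm.~4.10.3]{GLS}, the Suzuki and Ree groups, and hence also the Tits
group, have $\ell$-rank at most~2. For every other group of Lie type, the same
theorem bounds the $\ell$-rank by the multiplicity $a$ of $\Phi_d$ in the order
polynomial. So $a\ge3$, and $S=\bG^F/Z(\bG^F)$ with $\bG$ and $F$ as in
Section~\ref{sec:Lie}.

By Corollary~\ref{cor:Lie}, $G$ is not a central factor group of $\bG^F$. So
$S$ has an exceptional Schur multiplier and $p$ divides $|Z(G)|$. Among the
groups with such a multiplier \cite[Tab.~6.1.3]{GLS}, the order formulas give
$a\ge3$ for an odd prime $\ell\ne p$ only when $\ell=3$, $p=2$ and $S$ is one of
$$\PSU_4(2),\quad \Sp_6(2),\quad \OO_8^+(2),\quad \PSU_6(2),\quad F_4(2),\quad
  \tw2E_6(2).$$
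Their multipliers have exponent dividing~6, and $Z(G)$ is cyclic of order prime
to~3, so $|Z(G)|=2$. The group $\PSU_4(2)\cong\PSp_4(3)$ is excluded by
Proposition~\ref{prop:def}, and the other five by Proposition~\ref{prop:exc}.
\end{proof}

\end{document}
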